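\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\br}{\boldsymbol r}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{\bf Reduction and rigid motions for the $N$-body problem on spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
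We consider $N$ positive point masses on a sphere or a Lobachevsky space of any dimension, with
a potential that depends on the mutual distances. We prove that every solution along which
these distances are constant is a relative equilibrium. For non-zero curvature this was known in
dimension two. We then determine which shapes can move rigidly, and in which dimensions, on the
sphere and, for attractive forces, on the Lobachevsky space.

For three arbitrary gravitating masses on the Lobachevsky plane, we show that there are exactly five
bounded rigid motions with a given angular speed, and exactly three unbounded ones with a given rate
of translation. For every $N\geq3$, all collinear rigid motions on that plane are linearly unstable.

Both signs of the curvature are treated by one global reduction. Along a rigid motion, a part of the
reduced equations is linear, and the remaining part excludes its non-constant solutions.
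\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Gravitation in curved space was first considered by Bolyai and Lobachevsky, and the corresponding
$N$-body problem now has a large literature; see \cite{DPS,Diacu} for its history. Much of that
literature concerns the solutions in which the bodies move as though they were attached to one
another. There are two ways to make this precise.

\begin{definition}\label{def:rigid}
A solution of the $N$-body problem is a \emph{rigid motion} if all its mutual distances are constant.
It is a \emph{relative equilibrium} (RE) if it is obtained from its initial configuration by the
action of a 1-parameter group of isometries.
\end{definition}

Every RE is a rigid motion. The converse is not automatic, because a free rigid body in general
tumbles. One has to show that the forces between the particles can never supply the varying stresses
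that tumbling requires.

In Euclidean space the converse holds in every dimension, by a theorem of Albouy and Chenciner
\cite{AC} whose origins lie in Lagrange's essay \cite{Lagrange}. For non-zero curvature the two
notions are often identified. For example, the memoir \cite{Diacu} describes RE as orbits with
constant mutual distances, and studies the classes generated by 1-parameter groups in dimension
three. The equivalence was proved only recently on the sphere $S^2$, by Fujiwara, P\'erez-Chavela and
Zhu \cite{FPZ}, who used Euler's equations for the rigid body. The case of the Lobachevsky plane
$L^2$ appears in \cite{BBJP}. We know of no proof in dimension three or higher.

The main result of this paper, Theorem~\ref{thm:rigid}, settles the question: \emph{on $S^n$ and on
$L^n$, for all $n$ and $N$, all positive masses and any potential depending on the mutual distances,
every rigid motion is a relative equilibrium.} In particular, the classifications of RE in
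\cite{Diacu,DSZ} omit no rigid motion.

Our approach resembles the one that Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM} applied to two
bodies on a surface. They eliminate the isometries globally, by referring the motion to a frame carried
by the bodies, and they read the classification and the stability of the RE from the explicit reduced
equations. They do not consider rigid motions that might fail to be RE.

\subsubsection*{Reduction}

For $N$ bodies in dimension $n$ we use the positions and velocities themselves as a redundant moving
frame. The reduced variables are their scalar products. In Euclidean space this form of the reduction
is due to Lagrange and to Albouy and Chenciner, and we take from \cite{AC} the description of RE by
two commuting matrices.

Curvature creates one new difficulty. The Euclidean equations, restricted to a rigid motion, are
linear with constant coefficients. On $S^n$ and $L^n$ each body also feels a normal reaction that
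depends on its speed, so there are $N$ unknown functions among the coefficients. We show that these
functions solve a linear differential equation, and hence are exponential polynomials. They also
satisfy a sequence of trace identities, which force them to be constant when the masses are positive.

\subsection*{Classification and stability of rigid motions}

Once rigid motions are known to be RE, their classification becomes a problem in linear algebra.

\subsubsection*{The case of negative curvature}

For attractive forces, Theorem~\ref{thm:classL} lists the rigid motions of any given shape in any
dimension. Its consequences in dimensions two and three, and the absence of parabolic RE there, were
known for RE of the gravitational problem \cite{DPS,Diacu,DSZ,ZZ}.

For three gravitating bodies on $L^2$ we obtain the exact analogue of the theorem of Euler and
Lagrange (Theorem~\ref{thm:five}). The number of collinear RE was found in \cite{DSZ}, and the
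existence of a non-collinear one follows from \cite{Zhu}. To our knowledge, its uniqueness for all
masses and all sizes is new.

Theorem~\ref{thm:unstable} shows that collinear rigid motions on $L^2$ are unstable for every
$N\geq3$ and all masses. This includes all the unbounded ones. Their instability was known for two
bodies \cite{GMPR,BGMM}, and special cases with more bodies are studied in \cite{PS}.

\subsubsection*{The case of positive curvature}

Theorem~\ref{thm:classS} gives the corresponding classification on $S^n$, with no assumption on the
sign of the forces. A shape that splits into mutually orthogonal groups may admit additional
parameters. The right-angled RE of \cite{BGMM} are the simplest instance.

\subsection*{Outline of the paper}

Section~1 contains the reduction, and Section~2 the proof that rigid motions are RE. Section~3 deals
with negative curvature. Section~4 deals with positive curvature and ends with some open problems.

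\section{Reduction for the sphere $S^n$ and the Lobachevsky space $L^n$}

Equip $\R^{n+1}$ with the scalar product $\langle v,w\rangle=v^T\K w$, where
$\K=\diag(1,\dots,1,\sigma)$ and $\sigma=\pm1$. Let $\M^n$ be the quadric
$\langle\bR,\bR\rangle=\sigma$, of which we keep only the upper sheet if $\sigma=-1$. Thus
$\M^n=S^n$ for $\sigma=1$ and $\M^n=L^n$ for $\sigma=-1$. Isometries need not preserve the orientation.

Consider $N\geq2$ masses $\mu_i>0$ with positions $\bR_i\in\M^n$ and mutual distances $q_{ij}$. The
number $\gamma_{ij}=\langle\bR_i,\bR_j\rangle$ equals $\cos q_{ij}$ on $S^n$ and $-\cosh q_{ij}$ on
$L^n$. Collisions and antipodal pairs are excluded. The potential energy $V$ is any $C^2$ function of
the variables $\gamma_{ij}$, $i<j$, and the Lagrangian is
\[
\tfrac12\sum_i\mu_i\langle\dot\bR_i,\dot\bR_i\rangle-V.
\]
The gravitational potential is $V=-\sum_{i<j}\mu_i\mu_j\cot q_{ij}$ on $S^n$, and
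\begin{equation}\label{eq:grav}
V=-\sum_{i<j}\mu_i\mu_j\coth q_{ij}\qquad\text{on }L^n.
\end{equation}

Let $X$ be the $(n+1)\times N$ matrix with columns $\sqrt{\mu_i}\,\bR_i$, and define the $N\times N$
matrices
\[
B=X^T\K X,\qquad C=X^T\K\dot X,\qquad D=\dot X^T\K\dot X .
\]
We call $B$ the \emph{shape}. It determines the mutual distances, and $B_{ii}=\sigma\mu_i$. Let
$S=S(B)$ be the symmetric matrix with zero diagonal and entries
\[
S_{ij}=\frac1{\sqrt{\mu_i\mu_j}}\frac{\partial V}{\partial\gamma_{ij}},\qquad i<j .
\]

\begin{theorem}\label{thm:reduction}
Two states are related by an isometry if and only if they have the same matrices $(B,C,D)$.
The reduced equations of motion are
\begin{equation}\label{eq:reduced}
\dot B=C+C^T,\qquad \dot C=D-BA,\qquad \dot D=-AC-C^TA,
\end{equation}
where
\begin{equation}\label{eq:A}
A=S+\Lambda,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_N),\qquad
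\lambda_i=\frac{D_{ii}-(BS)_{ii}}{\sigma\mu_i}.
\end{equation}
\end{theorem}

We prove the two statements in turn.

\subsection{A frame carried by the bodies}\label{ss:frame}

Put
\[
W=\begin{pmatrix}X&\dot X\end{pmatrix},\qquad
Z=W^T\K W=\begin{pmatrix}B&C\\C^T&D\end{pmatrix}.
\]
The scalar product is non-degenerate on every subspace that contains $\bR_1$. This is clear on the
sphere. For $\sigma=-1$ it holds because $\bR_1$ is timelike, so that its orthogonal complement is
positive definite. Applying this to $\im X$ and $\im W$, we get
\begin{equation}\label{eq:ker}
\ker X=\ker B,\qquad \ker W=\ker Z .
\end{equation}

Isometries preserve $Z$. Conversely, if $W$ and $W'$ have the same matrix $Z$, then by \eqref{eq:ker}
the rule $Wv\mapsto W'v$ defines a linear isometry from $\im W$ to $\im W'$. It extends to $\R^{n+1}$
by Witt's theorem. The extension sends $\bR_1$ to $\bR_1'$, and so it preserves $\M^n$.

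\subsection{The reduced equations}

Lagrange's equations say that
$\mu_i\ddot\bR_i+\sum_{j\neq i}(\partial V/\partial\gamma_{ij})\bR_j$ is normal to $\M^n$, that is,
parallel to $\bR_i$. Hence a curve of configurations is a solution if and only if
\begin{equation}\label{eq:Newton}
\ddot X=-X(S+\Lambda)
\end{equation}
for some diagonal matrix $\Lambda(t)$. Differentiating $B$, $C$ and $D$ gives \eqref{eq:reduced}.
Since $C_{ii}=0$, the diagonal of the second equation gives $D_{ii}=(BA)_{ii}$, which is
\eqref{eq:A}. This proves Theorem~\ref{thm:reduction}.

\subsection{Reconstruction}

We call a linear map $\Omega$ of $\R^{n+1}$ \emph{skew} if
$\langle\Omega v,w\rangle=-\langle v,\Omega w\rangle$. Such maps generate the 1-parameter groups of
isometries. By \eqref{eq:Newton}, the curve $e^{t\Omega}X$ is a solution if and only if
\begin{equation}\label{eq:RE}
\Omega^2X=-XA,\qquad A=S+\Lambda,
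\end{equation}
for some constant diagonal matrix $\Lambda$.

\begin{proposition}\label{prop:reconstruction}
A solution is a relative equilibrium if and only if $B$, $C$ and $D$ are constant.
\end{proposition}

\begin{proof}
The matrices are constant along a RE. Conversely, if they are constant then so is $A$, and
\[
\dot W=W\mathcal A,\qquad \mathcal A=\begin{pmatrix}0&-A\\I&0\end{pmatrix},\qquad
0=\dot Z=\mathcal A^TZ+Z\mathcal A .
\]
So $\mathcal A$ preserves $\ker Z=\ker W(0)$, and the formula $\Omega W(0)=W(0)\mathcal A$ defines a
linear map of $\im W(0)$ to itself. This map is skew, because $Z\mathcal A$ is an antisymmetric
matrix. Extend it by zero on the orthogonal complement. Then
$W(t)=W(0)e^{t\mathcal A}=e^{t\Omega}W(0)$.
\end{proof}

\section{Rigid motions are relative equilibria}

\begin{theorem}\label{thm:rigid}
Consider the $N$-body problem on $S^n$ or $L^n$, with positive masses and any potential $V$ as in
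Section~1. If the mutual distances along a solution are constant on an open interval of time, then the
solution is a relative equilibrium. Moreover, the matrices $A$ and $B$ commute.
\end{theorem}

\subsection*{Proof of Theorem~\ref{thm:rigid}}

On the given interval $B$ and $S$ are constant, and so $C$ is antisymmetric by the first equation in
\eqref{eq:reduced}. The symmetric and antisymmetric parts of the second equation are
\begin{equation}\label{eq:parts}
2D=AB+BA,\qquad 2\dot C=[A,B].
\end{equation}
The third equation reads $\dot D=[C,A]$. Since $\dot A=\dot\Lambda$, differentiation of the first
relation in \eqref{eq:parts} gives
\begin{equation}\label{eq:key}
\dot\Lambda B+B\dot\Lambda=2[C,A].
\end{equation}
We use this identity in two ways.

\medskip\noindent\emph{The diagonal entries.} The matrix $[C,\Lambda]$ has zero diagonal. Therefore
\eqref{eq:key} and \eqref{eq:parts} give
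\begin{equation}\label{eq:linear}
\sigma\mu_i\dot\lambda_i=[C,S]_{ii},\qquad 2\dot C=[S,B]+[\Lambda,B].
\end{equation}
This is a closed, inhomogeneous linear system for $(\Lambda,C)$ with constant coefficients. Hence each
$\lambda_i$ is an \emph{exponential polynomial}, by which we mean a finite linear combination of
monomials $t^pe^{\nu t}$, with integers $p\geq0$ and exponents $\nu\in\mathbb C$.

\medskip\noindent\emph{The traces.} We have $\tr(A^k[C,A])=0$ for every $k\geq0$. Multiply
\eqref{eq:key} by $A^k$ and take the trace. Since $A$, $B$ and $\dot\Lambda$ are symmetric, the two
terms on the left contribute equally, and
\[
\tr\big(A^kB\dot\Lambda\big)=0,\qquad k=0,1,2,\dots
\]
The entries of $A^k-\Lambda^k$ are polynomials in $\lambda=(\lambda_1,\dots,\lambda_N)$ of degree less
than $k$, with constant coefficients. As $B_{ii}=\sigma\mu_i$, the last identities take the form
\begin{equation}\label{eq:traces}
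\sum_i\mu_i\lambda_i^k\dot\lambda_i=\sum_i p_{ki}(\lambda)\,\dot\lambda_i,\qquad \deg p_{ki}<k,
\end{equation}
where $p_{0i}=0$. We now use a lemma, whose proof is postponed until the end of this section.

\begin{lemma}\label{lem:exp}
Let $\mu_1,\dots,\mu_N>0$. If the exponential polynomials $\lambda_1,\dots,\lambda_N$ satisfy
identities of the form \eqref{eq:traces} on an open interval, for $k=0,\dots,N-1$, then they are
constant.
\end{lemma}

Thus $A$ is constant, and so is $D$ by \eqref{eq:parts}. Equation \eqref{eq:key} becomes $[C,A]=0$.
Its derivative is $[[A,B],A]=0$, and consequently
\[
\tr\big([A,B]^2\big)=\tr\big(B\,[[A,B],A]\big)=0 .
\]
The matrix $[A,B]$ is real and antisymmetric, so it vanishes. By \eqref{eq:parts}, $C$ is constant too.
Proposition~\ref{prop:reconstruction} shows that the solution coincides with a RE on the given
interval, and hence for all time.\hfill$\Box$

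\begin{remark}
Some condition on the masses is necessary. Let two bodies with $\mu_1=-\mu_2$ start at rest, at a
distance where the force is not zero. They move along a geodesic with the same constant acceleration.
The motion is rigid, but it is not a RE. This is the runaway pair familiar from \cite{Bondi}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
The monomials $t^pe^{\nu t}$ are linearly independent on every open interval, so we may compare
coefficients in \eqref{eq:traces}. Suppose that some $\lambda_i$ is not constant.

Order $\mathbb C$ lexicographically by real and imaginary parts, or by the reverse of this order. Both
orders are compatible with addition. If a non-zero exponent occurs in some $\lambda_i$, choose the
order so that this exponent is greater than $0$. Order the monomials first by $\nu$ and then by $p$.
This order is compatible with multiplication.

Let $m=t^pe^{\nu t}$ be the greatest monomial that occurs in any of the $\lambda_i$, and write
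\[
\lambda_i=c_im+\text{smaller monomials},\qquad (c_1,\dots,c_N)\in\mathbb C^N\setminus\{0\}.
\]
There are two cases. Either $\nu$ is greater than $0$, and we put $m'=m$ and $\kappa=\nu$; or all the
$\lambda_i$ are polynomials and $p\geq1$, and we put $m'=t^{p-1}$ and $\kappa=p$. In both cases $m$ is
greater than $1$, $\kappa\neq0$, and
\[
\dot\lambda_i=\kappa c_im'+\text{smaller monomials}.
\]
All monomials on the right of \eqref{eq:traces} are therefore smaller than $m^km'$. The coefficient of
$m^km'$ on the left is $\kappa\sum_i\mu_ic_i^{k+1}$, and it must vanish for $k=0,\dots,N-1$. Hence
\[
\sum_i\mu_ic_if(c_i)=0
\]
for every polynomial $f$ of degree less than $N$. Let $c$ be a non-zero value among the $c_i$. Choose
$f$ equal to $1$ at $c$ and to $0$ at the other values. We obtain $c\sum_{i:\,c_i=c}\mu_i=0$, which
contradicts the positivity of the masses.
\end{proof}

\section{Rigid motions for the $N$-body problem on the Lobachevsky space}

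Throughout this section the forces are attractive, meaning that $\partial V/\partial q_{ij}>0$ for all
$i<j$. Equivalently, $S_{ij}<0$ for $i\neq j$.

\subsection{Classification of rigid motions}

The next definition applies to both signs of the curvature. In it, $B$ is the shape of a configuration
in a space of some dimension. Such a shape can be realised in $\M^n$ exactly when $\rank B\leq n+1$.

\begin{definition}\label{def:balanced}
A \emph{multiplier} of the shape $B$ is a matrix $A=S(B)+\Lambda$, with $\Lambda$ real and diagonal,
that commutes with $B$. Following \cite{AC}, we call $B$ \emph{balanced} if it has a multiplier. We
write $k(a)$ for the multiplicity of $a$ as an eigenvalue of $A$ on $\im B$, and we put
\[
d(A)=k(0)+\sum_{a\neq0}2\left\lceil k(a)/2\right\rceil .
\]
\end{definition}

\begin{theorem}\label{thm:classL}
Let $B$ be a shape in Lobachevsky space.
\begin{enumerate}
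\item If $B$ is balanced, it has a unique multiplier $A_0$ whose smallest eigenvalue is $0$. This
eigenvalue is simple, and the multipliers are the matrices $A_0-\tau I$, $\tau\in\R$. Let $\delta$ be
the smallest positive eigenvalue of $A_0$ on $\im B$.
\item $B$ is the shape of a rigid motion in $L^n$ if and only if it is balanced and, for some
$\beta\in[0,\sqrt\delta]$, the multiplier $A=A_0-\beta^2I$ satisfies $d(A)\leq n+1$.
\item Each rigid motion is composed, for such a $\beta$, of a translation at rate $\beta$ and of
commuting uniform rotations. The squared frequencies of the rotations are the positive eigenvalues of
$A$ on $\im B$. The motion is bounded if and only if $\beta=0$.
\end{enumerate}
\end{theorem}

In particular, no rigid motion has a parabolic component.

\subsection*{Proof of Theorem~\ref{thm:classL}}

Two multipliers differ by a diagonal matrix that commutes with $B$. All entries of $B$ are negative,
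so this difference is a multiple of $I$. A multiplier has negative off-diagonal entries. By the
Perron--Frobenius theorem its smallest eigenvalue is simple, with a unit eigenvector $e$ whose entries
are positive. Since $B$ commutes with the multiplier,
\begin{equation}\label{eq:Perron}
Be=-\rho e,\qquad \rho=-e^TBe>0 .
\end{equation}
Thus $e\in\im B$. As $\rank B\geq2$, the number $\delta$ is defined, and item~1 is proved.

Let $A=A_0-\tau I$, and let $X$ be a configuration of shape $B$. Put $F_a=X\ker(A-aI)$. The matrix $B$
preserves the eigenspaces of $A$. Hence the spaces $F_a$ are mutually orthogonal, and
$\dim F_a=k(a)$ by \eqref{eq:ker}. The line $F_{-\tau}=\R\,Xe$ is timelike by \eqref{eq:Perron}, and
so the other spaces $F_a$ are spacelike.

\medskip\noindent\emph{Necessity.} By Theorem~\ref{thm:rigid} and Proposition~\ref{prop:reconstruction},
a rigid motion has the form $e^{t\Omega}X$, where \eqref{eq:RE} holds for a multiplier $A=A_0-\tau I$.
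So $\Omega^2=-aI$ on the $\Omega$-invariant space $E_a=F_a+\Omega F_a$. The spaces $E_a$ are mutually
orthogonal, because $\Omega^2$ is self-adjoint for $\langle\cdot,\cdot\rangle$. Since $E_{-\tau}$
contains a timelike vector, all the others are spacelike. For $v\in F_a$ we have
\begin{equation}\label{eq:sign}
\langle\Omega v,\Omega v\rangle=a\langle v,v\rangle,\qquad \langle\Omega v,v\rangle=0 .
\end{equation}

First take $v=Xe$. The vector $\Omega v$ is orthogonal to a timelike vector, so it is spacelike or zero.
Therefore $\tau=\beta^2\geq0$. If $\beta=0$, then $\Omega v=0$ and the group fixes a point of $L^n$.
If $\beta>0$, then $E_{-\tau}$ is a plane on which $\Omega$ generates a translation at rate $\beta$,
and $e^{t\Omega}Xe$ is unbounded.

Now let $a\neq-\tau$ and $F_a\neq0$. Then \eqref{eq:sign} gives $a\geq0$, and so $\beta^2\leq\delta$.
If $a=0$, then $\Omega$ vanishes on $F_a$. If $a>0$, then $\Omega/\sqrt a$ is an orthogonal complex
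structure on $E_a$, whose dimension is therefore even and at least $k(a)$.

Adding the dimensions of the spaces $E_a$ gives $d(A)\leq n+1$. Their sum contains the motion, so
item~3 is also proved.

\medskip\noindent\emph{Sufficiency.} Since $\rank B\leq d(A)\leq n+1$, we may realise $B$ by a
configuration $X$ in $L^n$. The number of $a\neq0$ with $k(a)$ odd is $d(A)-\rank B$, which is at most
the dimension of $(\im X)^\perp$. For each such $a$, enlarge $F_a$ by one vector from an orthonormal
basis of $(\im X)^\perp$, using a different vector each time. Call the resulting spaces $E_a$, with
$E_a=F_a$ in the other cases.

On $E_a$ with $a>0$, let $\Omega$ be $\sqrt a$ times an orthogonal complex structure. If $\beta>0$, let
$\Omega$ generate the translation at rate $\beta$ on the plane $E_{-\beta^2}$. Let $\Omega$ vanish on
the orthogonal complement of these spaces. Then \eqref{eq:RE} holds.\hfill$\Box$

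\medskip

Call a balanced shape \emph{central with frequency $\omega>0$} if $\rank B\leq3$ and $\omega^2$ is the
only positive eigenvalue of $A_0$ on $\im B$. It is \emph{collinear} if $\rank B=2$.

\begin{corollary}\label{cor:low}
The shapes of the rigid motions in $L^2$ and in $L^3$ are the central shapes. In $L^2$, a central shape
with frequency $\omega$ can rotate about a point with angular speed $\omega$ (an \emph{elliptic} RE).
If it is collinear, it can also translate at rate $\omega$ (a \emph{hyperbolic} RE). There are no other
rigid motions in $L^2$. In $L^3$, every $\beta\in[0,\omega]$ occurs.
\end{corollary}

\begin{proof}
If $A_0$ has two different positive eigenvalues on $\im B$, then $d(A_0-\beta^2I)\geq5$ for all
$\beta\in[0,\sqrt\delta]$. If it has only one, of multiplicity $k$, then $d$ equals
$1+2\lceil k/2\rceil$ for $\beta=0$, equals $2+2\lceil k/2\rceil$ for $0<\beta^2<\delta$, and equals
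$2+k$ for $\beta^2=\delta$. Compare these numbers with $3$ and $4$.
\end{proof}

\subsection{The three-body problem}\label{ss:three}

For the rest of this section we work on $L^2$ with the potential \eqref{eq:grav}, for which
\begin{equation}\label{eq:Sgrav}
S_{ij}=-\frac{\sqrt{\mu_i\mu_j}}{\sinh^3q_{ij}} .
\end{equation}

\begin{theorem}\label{thm:five}
Let $N=3$, with arbitrary positive masses. For each $\omega>0$ there are exactly four central shapes
with frequency $\omega$: one collinear shape for each choice of the middle body, and one triangle.

Consequently, up to isometries, the rigid motions on $L^2$ are five elliptic RE for each angular speed
and three hyperbolic RE for each rate of translation.
\end{theorem}

The proof requires the linearisation about a collinear RE. We compute it for all $N$, since it also
serves for the stability analysis.

Write $\bR=(x,y,z)$. In a frame moving with $e^{t\Omega}$ the positions are
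$\br_i=e^{-t\Omega}\bR_i$, and the Lagrangian is
\begin{equation}\label{eq:moving}
\tfrac12\sum_i\mu_i\langle\dot\br_i,\dot\br_i\rangle+\sum_i\mu_i\langle\dot\br_i,\Omega\br_i\rangle
+\Phi,\qquad \Phi=\tfrac12\sum_i\mu_i\langle\Omega\br_i,\Omega\br_i\rangle-V .
\end{equation}
The RE generated by $\Omega$ are the critical points of $\Phi$. By the proof of
Theorem~\ref{thm:classL}, a collinear RE may be placed on the geodesic $y=0$, with $Xe$ along the
$z$-axis and
\[
\Omega(x,y,z)=\omega(-y,x,0)\quad\text{(elliptic)},\qquad
\Omega(x,y,z)=\omega(0,z,y)\quad\text{(hyperbolic)}.
\]
Use the coordinates $\br_i=\big(\sqrt{1+y_i^2}\sinh u_i,\ y_i,\ \sqrt{1+y_i^2}\cosh u_i\big)$, in which
the metric along $y_i=0$ is $du_i^2+dy_i^2$. In both cases $\Phi$ is even in $(y_1,\dots,y_N)$. Its
restriction to the geodesic is, up to a constant,
\begin{equation}\label{eq:phi}
\phi(u)=\sum_{i<j}\mu_i\mu_j\coth|u_i-u_j|+\frac{\omega^2}2\sum_i\mu_i\sinh^2u_i .
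\end{equation}
The Hessian of $\phi$ is positive definite.

Put $\xi_i=\sqrt{\mu_i}\,\delta u_i$ and $\eta_i=\sqrt{\mu_i}\,\delta y_i$. The linearised equations of
\eqref{eq:moving} are
\begin{equation}\label{eq:lin}
\ddot\xi-\Gamma\dot\eta=P\xi,\qquad \ddot\eta+\Gamma\dot\xi=Q\eta ,
\end{equation}
where $\Gamma$ is a real diagonal matrix, and $P$ and $Q$ are the Hessians of $\Phi$ in $\xi$ and in
$\eta$. In particular $P$ is positive definite.

To find $Q$, write \eqref{eq:Newton} for $\tilde X=e^{-t\Omega}X$:
\[
\ddot{\tilde X}+2\Omega\dot{\tilde X}+\Omega^2\tilde X=-\tilde XA .
\]
The $y$-row of $\tilde X$ vanishes at the RE, so the variation of $A$ does not enter the linearisation
of that row. This gives $Q=\omega^2I-A$ in the elliptic case and $Q=-\omega^2I-A$ in the hyperbolic
case. Since $A=A_0$ and $A=A_0-\omega^2I$ respectively,
\begin{equation}\label{eq:Q}
Q=\omega^2I-A_0\quad\text{(elliptic)},\qquad Q=-A_0\quad\text{(hyperbolic)}.
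\end{equation}

The following lemma is a weak form of a result of Conley for the Euclidean problem (see
\cite{Pacella}); for the curved problem compare \cite{Zhu}. We include a proof at the end of this
subsection.

\begin{lemma}\label{lem:Conley}
If $N\geq3$, then the multiplier $A_0$ of a collinear central shape with frequency $\omega$ has an
eigenvalue greater than $\omega^2$.
\end{lemma}

\subsection*{Proof of Theorem~\ref{thm:five}}

\noindent\emph{Collinear shapes.} These correspond to the critical points of $\phi$. On each of the six
convex regions given by an ordering of $u_1,u_2,u_3$, the function $\phi$ is strictly convex, and it
tends to $+\infty$ at the boundary and at infinity. So each region contains exactly one critical point.
Opposite orderings give the same shape.

\medskip\noindent\emph{Existence of a triangle.} For the elliptic generator, $\Phi$ tends to $+\infty$
at collisions and at infinity, and so it attains its minimum. By \eqref{eq:Q} and
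Lemma~\ref{lem:Conley}, its Hessian has a negative direction at every collinear critical point. The
minimiser is therefore a triangle.

\medskip\noindent\emph{Uniqueness of the triangle.} For a triangle $B$ is invertible, and hence
$A_0=\omega^2(I-ee^T)$. By \eqref{eq:Sgrav}, the off-diagonal entries of this equation are
\begin{equation}\label{eq:triangle}
\frac{\sqrt{\mu_i\mu_j}}{\sinh^3q_{ij}}=\omega^2e_ie_j,\qquad i<j .
\end{equation}
Let the numbers $c_{ij}=\cosh q_{ij}$ range over all of $(1,\infty)^3$, ignoring the triangle
inequalities. The matrix $-B$ depends affinely on $c$ and has positive entries. Its largest eigenvalue
$\rho(c)$ is simple, and so it is a smooth function of $c$. It is convex, being the maximum of the affine
functions $-v^TBv$ over unit vectors $v$. If $e$ denotes the positive unit eigenvector, as in
\eqref{eq:Perron}, then $\partial\rho/\partial c_{ij}=2\sqrt{\mu_i\mu_j}\,e_ie_j$.

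Thus \eqref{eq:triangle} says that $c$ is a critical point of
\[
\sum_{i<j}\mu_i\mu_j\frac{c_{ij}}{\sqrt{c_{ij}^2-1}}+\frac{\omega^2}2\rho(c).
\]
The first sum is strictly convex, so there is at most one such point.

\medskip\noindent\emph{The count.} By Corollary~\ref{cor:low}, each of the four shapes has an elliptic
motion, and the three collinear ones also have a hyperbolic motion. In each case the generator is
determined up to sign. For a collinear shape, the reflection in its geodesic exchanges the two signs.
Only the identity fixes the three vertices of a triangle, so the two senses of rotation of the triangle
are not related by an isometry.\hfill$\Box$

\begin{remark}
The count is the same if one prescribes the moment of inertia $J=\sum_i\mu_i(x_i^2+y_i^2)$ instead of
$\omega$, as is done in \cite{DSZ}. Indeed, each of the four shapes comes from the minimiser of
$\frac12\omega^2J-V$ over a set that does not depend on $\omega$. Adding the minimality inequalities for
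two values of $\omega$ shows that $J$ is non-increasing. It is strictly decreasing, since otherwise one
configuration would be critical for both values, forcing $dJ=0$. By uniqueness, $J$ is continuous. It
tends to $0$ as $\omega\to\infty$. It tends to $\infty$ as $\omega\to0$, because $-V$ then approaches
its infimum and all distances diverge.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:Conley}]
Label the bodies so that $u_1<\dots<u_N$, and put $z_i=\cosh u_i$ and $s_{ij}=\sinh q_{ij}$. The
equations $\partial\phi/\partial u_i=0$ can be written as
\[
\omega^2\tanh u_i=\sum_{j\neq i}\frac{\mu_j\sgn(u_i-u_j)}{z_i^2s_{ij}^2}.
\]
Subtracting the first from the second, we obtain
\[
\frac{\omega^2s_{12}}{z_1z_2}=\frac1{s_{12}^2}\Big(\frac{\mu_1}{z_2^2}+\frac{\mu_2}{z_1^2}\Big)
+\sum_{j\geq3}\mu_j\Big(\frac1{z_1^2s_{1j}^2}-\frac1{z_2^2s_{2j}^2}\Big).
\]
Every term of the last sum is negative, because $z_2\leq \exp(q_{12})z_1$ and
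$s_{1j}>\exp(q_{12})s_{2j}$. Hence
\begin{equation}\label{eq:tidal}
\omega^2<\frac1{s_{12}^3}\Big(\frac{\mu_1z_1}{z_2}+\frac{\mu_2z_2}{z_1}\Big).
\end{equation}

Since $Xe$ lies along the $z$-axis, \eqref{eq:Perron} shows that $e_i$ is proportional to
$\sqrt{\mu_i}\,z_i$. Using $A_0e=0$ and \eqref{eq:Sgrav}, we find that for $v_i=\sqrt{\mu_i}\,z_if_i$,
\[
v^TA_0v=\sum_{i<j}\frac{\mu_i\mu_jz_iz_j}{s_{ij}^3}(f_i-f_j)^2 .
\]
Take $f_1=1/(\mu_1z_1^2)$, $f_2=-1/(\mu_2z_2^2)$ and $f_j=0$ for $j\geq3$. Then $v^Tv=f_1-f_2$. Keeping
only the term with $(i,j)=(1,2)$, we see that $v^TA_0v/v^Tv$ is at least the right-hand side of
\eqref{eq:tidal}.
\end{proof}

\subsection{Stability analysis of the collinear rigid motions}

As in \cite{BGMM}, stability refers to the reduced system on a level set of the angular momentum. The
distinction matters for hyperbolic RE, because there the isometries alone produce a real eigenvalue in
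the moving frame.

\begin{theorem}\label{thm:unstable}
Consider the gravitational problem on $L^2$ with $N\geq3$ and arbitrary positive masses. At every
collinear rigid motion, the linearised reduced system has a real positive eigenvalue. In particular,
every unbounded rigid motion is linearly unstable.
\end{theorem}

\subsection*{Proof of Theorem~\ref{thm:unstable}}

We count the changes of signature along a path of symmetric matrices; see \cite{BJP} for this technique
in the Euclidean problem. Up to sign, the characteristic polynomial of \eqref{eq:lin} is the determinant
of
\[
T(s)=\begin{pmatrix}s^2I-P&-s\Gamma\\-s\Gamma&Q-s^2I\end{pmatrix}.
\]
Let $\ell$ be the number of negative eigenvalues of $Q$. For small $s>0$ the matrix $T(s)$ has at least
$N+\ell$ negative eigenvalues, and for large $s$ it has exactly $N$. The order of a zero of $\det T$ is
at least the dimension of the kernel of $T$ there. So $\det T$ has at least $\ell$ positive roots,
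counted with multiplicity. By \eqref{eq:Q}, Lemma~\ref{lem:Conley} and Theorem~\ref{thm:classL}, we
have $\ell\geq1$ in the elliptic case and $\ell=N-1\geq2$ in the hyperbolic case.

It remains to remove the eigenvalues that come from the symmetry. The orientation-preserving isometries
act freely, so the momentum map $\boldsymbol M$ is a submersion. Its value at the RE is not zero, since
its pairing with $\Omega$ is twice the kinetic energy. The isotropy algebra of this value is therefore
the line $\R\Omega$.

The linearisation preserves $\ker d\boldsymbol M$, and it annihilates the direction of the motion. On
the quotient by $\ker d\boldsymbol M$ it acts, up to sign, by the coadjoint action of $\Omega$. The
reduced linearisation is the induced map on $\ker d\boldsymbol M$ modulo the direction of the motion.
Hence the characteristic polynomial of \eqref{eq:lin} is the reduced one multiplied by
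$s^2(s^2+\omega^2)$ in the elliptic case, and by $s^2(s^2-\omega^2)$ in the hyperbolic case. These
factors have no positive root and one positive root respectively, so at least one positive root remains.

The last assertion follows from Corollary~\ref{cor:low}.\hfill$\Box$

\section{Rigid motions for the $N$-body problem on the sphere}

We return to an arbitrary potential, and use the notation of Definition~\ref{def:balanced}.

\subsection{Classification of rigid motions}

\begin{theorem}\label{thm:classS}
A spherical shape $B$ is the shape of a rigid motion in $S^n$ if and only if it has a multiplier $A$
that is positive semidefinite on $\im B$ and satisfies $d(A)\leq n+1$. Each rigid motion is composed,
for such an $A$, of commuting uniform rotations whose squared frequencies are the positive eigenvalues
of $A$ on $\im B$. Every balanced shape has a rigid motion in $S^{2N-1}$.
\end{theorem}

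\subsection*{Proof of Theorem~\ref{thm:classS}}

By Theorem~\ref{thm:rigid}, a rigid motion has the form $e^{t\Omega}X$, where \eqref{eq:RE} holds for a
multiplier $A$. Define the mutually orthogonal spaces $F_a$ and $E_a$ as in the proof of
Theorem~\ref{thm:classL}. The scalar product is now positive definite, so \eqref{eq:sign} gives
$a\geq0$ whenever $F_a\neq0$, and $\Omega$ vanishes on $F_0$. For $a>0$, the space $E_a$ has the complex
structure $\Omega/\sqrt a$, and its dimension is at least $2\lceil k(a)/2\rceil$. Hence $d(A)\leq n+1$.

For the converse, the construction of $\Omega$ in the proof of Theorem~\ref{thm:classL} applies, with no
translation. Finally, adding a large multiple of $I$ makes any multiplier positive definite, and
$d(A)\leq2N$ always holds.\hfill$\Box$

\begin{remark}
Multipliers are unique up to multiples of $I$, unless the bodies split into two groups with all
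distances between the groups equal to $\pi/2$. For two attracting bodies at distance $q$, the condition
$[A,B]=0$ is
\[
(\lambda_1-\lambda_2)\sqrt{\mu_1\mu_2}\cos q=(\mu_1-\mu_2)S_{12}.
\]
On $S^2$ the smaller eigenvalue of $A$ must be $0$, and so there is exactly one admissible multiplier
for each $q\neq\pi/2$. For $q=\pi/2$ there is none if the masses differ, while $\lambda_1-\lambda_2$ is
free if they are equal. This agrees with the classification in \cite{BGMM}, including its right-angled
family.
\end{remark}

\subsection{Open problems}

We finish with some questions that our arguments do not answer.
\begin{itemize}
\item[--] Decide whether Theorem~\ref{thm:rigid} extends to the other two-point homogeneous spaces, such
as the complex projective spaces. Phases then enter the reduced equations, and we have no substitute for
the linear system \eqref{eq:linear}.
\item[--] Determine the masses and sizes for which the triangle of Theorem~\ref{thm:five} is linearly
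stable.
\item[--] Count the triangular rigid motions on $S^2$ for arbitrary masses. The convexity used in
Section~\ref{ss:three} fails there; see \cite{FP} for the equations and for examples.
\item[--] For $N\geq3$, classify the solutions along which only the ratios of the chordal distances are
constant, without assuming a fixed axis of rotation.
\end{itemize}

\end{document}
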